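\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,fullpage}

\newcommand\g{\mathfrak g}
\newcommand\mm{\mathfrak m}
\newcommand\nn{\mathfrak n}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\CO{\mathcal O}
\newcommand\CL{\mathcal L}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\ol{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Normal Nilpotent Orbit Closures]
{Normality of Large Nilpotent Orbit Closures in Positive Characteristic}
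\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group of exceptional type in good
characteristic $p$. We show that a nilpotent orbit which is larger than
the smallest distinguished orbit has normal closure precisely when the
corresponding complex orbit does. We also prove that the restricted
nullcone of $\Lie G$ is normal, and that so is the closure of every
distinguished orbit. The main new tool is a general theorem which
transfers normality from characteristic zero to characteristic $p$ along
degenerations of codimension two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $G$ is a simple adjoint algebraic group over an algebraically
closed field $k$ whose characteristic $p>0$ is good for $G$. Outside
Subsection \ref{sub:dist}, the group $G$ is of exceptional type.

The nilpotent orbits in $\g=\Lie G$ have the same labels, dimensions and
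closure order as over $\CC$. One would like to know how much of their
geometry is also independent of $p$. R.~Fowler and G.~R\"ohrle \cite{FR}
proved that sphericity is. The corresponding question for normality of
orbit closures is older, and it is open; see \cite[\S 8]{Ja}.

Over $\CC$ the normal closures were determined by Kraft and Procesi
\cite{KP} for the classical groups, apart from some very even orbits
treated in \cite{So2}, by Kraft \cite{Kr} for $G_2$, by Broer \cite{Br2}
for $F_4$, and by Sommers \cite{So1} for $E_6$. For $E_7$ and $E_8$ there
is a conjectural answer \cite{Br3}, much of which Sommers has verified in
unpublished work. The orbits $A_6+A_1$ and $E_8(b_6)$ in $E_8$ are recorded
as open in \cite{BNPP}. In characteristic $p$ there are the results of
Donkin \cite{Do} in type $A$, of Xiao and Shu \cite{XS} for the other
classical groups, and of Christophersen \cite{Ch} for $E_6$. In types
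$F_4$, $E_7$ and $E_8$ the principal result is that of Thomsen \cite{Th},
who extended a theorem of Broer \cite{Br1} on the Richardson orbits
attached to sets of pairwise orthogonal short simple roots.

Our aim is to answer the question for all orbits whose dimension exceeds
that of the smallest distinguished orbit, and for that orbit itself: the
closure is normal if and only if it is normal over $\CC$
(Theorem \ref{thm:main}). Along the way we prove normality for an explicit
list of orbits, which includes $E_8(b_6)$, $A_6+A_1$ and $E_8(a_7)$. It
follows that all distinguished orbits have normal closure
(Theorem \ref{thm:dist}), and that the restricted nullcone is normal
(Theorem \ref{thm:null}). We do not obtain a complete classification; the
remaining orbits are discussed in Subsection \ref{sub:rest}.

Like Broer and Sommers, we descend from one orbit to the next by means of
line bundles on cotangent bundles of flag varieties. There are two
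obstacles. Their arguments use the theorems of Bott and
Grauert--Riemenschneider, which fail in characteristic $p$. Moreover, in
$E_8$ the descent is blocked at $E_8(b_6)$, because both orbits immediately
above it have non-normal closure.

\smallskip
The paper is arranged as follows. Section \ref{s:prelim} contains the
general results. We prove a vanishing theorem in Subsection \ref{sub:van}
and derive a bound on depth from it in Subsection \ref{sub:depth}. These
lead to the transfer theorem for degenerations of codimension two,
Theorem \ref{thm:transfer}. In Subsection \ref{sub:wall} we compare the
cohomology for different parabolic subgroups with the same Levi subgroup.
Section \ref{s:class} carries out the descent, and the applications are
in Section \ref{s:appl}.

Our references are \cite{Ja} for nilpotent orbits and \cite{BK} for
Frobenius splitting.

\section{Preliminaries}\label{s:prelim}

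\subsection{Notation}
We denote nilpotent orbits by their Bala--Carter labels. For their
dimensions, closure order, induction and component groups $A(e)$ we use
the tables in \cite[\S 13]{Ca} and \cite{Sp}, which are valid in good
characteristic. Since $p$ is very good, $\g\cong\g^*$ and all orbit maps
are separable. The letter $K$ stands for $k$ or $\CC$.

Levi subgroups contain a fixed maximal torus $T$ and are named by their
type. Let $P$ be a parabolic subgroup with Levi subgroup $L$ and nilradical
$\nn_P$, and let $\Phi(P)$ be the set of weights of $\g/\pp$. Set
\[
X_P=G\ast_P\nn_P=T^*(G/P),\qquad R_P=k[X_P],\qquad Y_P=\Spec R_P .
\]
The collapsing $\pi:X_P\to\g$ is proper and generically finite. Its image
is the closure of the Richardson orbit $\CO_L$, which depends only on $L$.
The ring $R_P$ is a graded normal domain, finite over $k[\g]$. If
$P\subseteq P'$, then $G\ast_P\nn_{P'}$ is a closed subvariety of $X_P$
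with ring of functions $R_{P'}$. This gives a restriction map
$R_P\to R_{P'}$.

A character $\lambda$ of $L$ defines a line bundle $\CL(\lambda)$ on $X_P$,
and we write $H^i(P,\lambda)=H^i(X_P,\CL(\lambda))$. We call $\lambda$
\emph{$P$-dominant} if $(\lambda,\gamma)\geqslant0$ for all
$\gamma\in\Phi(P)$. Signs are chosen so that $\CL(\lambda)$ is then
generated by its sections. In the simply laced case, roots have squared
length $2$.

\begin{defn}
We call $L$ \emph{full} if $k[\g]\to R_P$ is surjective. Equivalently,
$\pi$ is birational onto $\ol{\CO_L}$ and $\ol{\CO_L}$ is normal.
\end{defn}

This does not depend on $P$, by Remark \ref{rem:degree} below. The torus
$T$ is full, since the nilpotent cone is normal. The map $\pi$ is
birational if $A(e)=1$ for $e\in\CO_L$, and also if $\CO_L$ is even and $P$
is its destabilizing parabolic subgroup.

\subsection{Cohomology Vanishing}\label{sub:van}
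Kumar, Lauritzen and Thomsen \cite{KLT} proved that $X_P$ is Frobenius
split, see also \cite[\S 5.1]{BK}. This gives vanishing for ample line
bundles. We need it for all $P$-dominant weights.

\begin{thm}\label{thm:van}
The ring $R_P$ is strongly $F$-regular, and hence Cohen--Macaulay. If
$\lambda$ is $P$-dominant, then $H^i(P,\lambda)=0$ for $i>0$.
\end{thm}

\begin{proof}
The symplectic volume form $\vol$ of $X_P$ is $G$-invariant and has weight
$\frac12\dim X_P$ under scaling. The map $X_P\to Y_P$ is an isomorphism
over the open orbit, whose complement in $Y_P$ has codimension at least
$2$. So $\vol$ trivializes the canonical sheaves of both varieties. Let
$C:F_*R_P\to R_P$ be the resulting Cartier operator. It corresponds to the
section $\vol^{1-p}$. Every $R_P$-linear map $F^n_*R_P\to R_P$ has the form
$C^n(f\,\cdot)$ with $f\in R_P$, and therefore extends to $X_P$.

Suppose that $R_P$ is not strongly $F$-regular. Let $Z$ be a component of
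the zero set of its test ideal. As $R_P$ is split, $Z$ is compatible with
all maps $F_*R_P\to R_P$. It is stable under $G$ and under scaling, and it
contains a dense $G$-orbit $Z_0$. The map induced by $C$ on $k[Z]$ is
non-zero, because some $C(f\,\cdot)$ is a splitting. It therefore defines a
non-zero $G$-invariant section of $\omega_{Z_0}^{1-p}$ with the same weight
as $\vol^{1-p}$. On the other hand, $Z_0$ is \'etale over a nilpotent
orbit. So the Kirillov form gives an invariant volume form on $Z_0$ of
weight $\frac12\dim Z_0$. Invariant sections are unique up to scalars.
Thus $\dim Z_0=\dim X_P$, which is absurd.

Now choose an effective ample divisor $D$ on $X_P$ and a non-zero
$c\in R_P$ vanishing on $D$. For some $n$ there is a map
$F^n_*R_P\to R_P$ sending $c$ to $1$. Hence
$\CO_{X_P}\to F^n_*\CO_{X_P}(D)$ splits, and $H^i(P,\lambda)$ embeds in
$H^i(X_P,\CL(p^n\lambda)(D))$. The latter group vanishes for $i>0$, since
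the line bundle is ample and $X_P$ is split.
\end{proof}

Over $\CC$ the Cohen--Macaulay property and the vanishing follow from the
theorem of Grauert and Riemenschneider. The comparison of weights in the
proof is modelled on the criterion of Fedder and Watanabe \cite{FW}.

\begin{rem}\label{rem:degree}
By Theorem \ref{thm:van}, the Hilbert series of $R_P$ is the same as over
$\CC$. There it depends only on $L$, cf.\ \cite[\S 4]{Lo}. Looking at the
leading term, we see that the degree of $\pi$ depends only on $L$.
\end{rem}

\subsection{Depth}\label{sub:depth}
Let $N$ be a finitely generated $G$-equivariant $K[\g]$-module with
nilpotent support. Its \emph{depth along} an orbit is its depth at the
generic point of that orbit. The associated primes of $N$ are generic
points of orbits. Applied to the normalization modulo the ring, this shows
the following. A $G$-variety which is finite over an orbit closure is
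normal, provided it is normal along the orbits of codimension $2$ and has
depth at least $2$ along the smaller ones.

\begin{lem}\label{lem:depth}
Let $\lambda$ be $P$-dominant and let $\CO'\subseteq\ol{\CO_L}$ be an orbit
of codimension $c$. Then $H^0(P,\lambda)$ has depth at least $c/2$ along
$\CO'$. If $J\subseteq R_P$ is an ideal isomorphic to $H^0(P,\lambda)$,
then $R_P/J$ has depth at least $c/2-1$ along $\CO'$. The same holds over
$\CC$.
\end{lem}

\begin{proof}
Let $r=\dim\g-\dim X_P$. The canonical bundle of $X_P$ is trivial. So
Theorem \ref{thm:van} and duality give
\[
\Ext^{r+i}_{K[\g]}(H^0(P,\lambda),K[\g])\cong H^i(P,-\lambda).
\]
The fibres of $\pi$ over $\CO'$ have dimension at most $c/2$,
\cite[Prop.\ 1.2]{Lu}. Hence these modules vanish along $\CO'$ for
$i>c/2$. The local ring of $\g$ along $\CO'$ has dimension $r+c$, and the
first claim follows. The second follows because $R_P$ is Cohen--Macaulay.
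\end{proof}

The first claim is the kind of bound that defines perverse coherent
sheaves on the nilpotent cone, cf.\ \cite{Be}.

\subsection{Reduction Modulo $p$}
Set $\Lambda=\ZZ_{(p)}$. For an orbit $\CO$ let
\[
Z_\CO=G\ast_{P(e)}\g_{\geqslant2}\longrightarrow\ol\CO
\]
be the resolution given by a cocharacter associated to $e\in\CO$, see
\cite[\S 8]{Ja} and \cite[\S 2]{FR}. It is defined over $\Lambda$, and on
both fibres it is an isomorphism over the orbit. Let $A_\Lambda(\CO)$ be
the image of $\Lambda[\g]$ in $\Lambda[Z_\CO]$. This is a flat
$\Lambda$-form of $\CC[\ol\CO]$.

A proper morphism which is a closed immersion on the fibre over a point is
a closed immersion over a neighbourhood of that point. Therefore
$A_\Lambda(\CO)\otimes k$ defines $\ol\CO$ as a set and is reduced along
$\CO$. We say that $\CO$ \emph{reduces well} if $A_\Lambda(\CO)\otimes k$
is reduced. This happens exactly when that ring has no embedded primes.

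\begin{lem}\label{lem:easy}
If $\ol\CO$ is normal over $k$, then it is normal over $\CC$ and $\CO$
reduces well.
\end{lem}

\begin{proof}
In each degree $n$ we have
\[
\dim k[Z_\CO]_n\geqslant\dim\CC[Z_\CO]_n\geqslant\dim\CC[\ol\CO]_n
\geqslant\dim k[\ol\CO]_n ,
\]
and the outer terms agree by hypothesis.
\end{proof}

The next lemma provides good integral forms of certain ideals.

\begin{lem}\label{lem:model}
Suppose that $\pi:X_P\to\ol{\CO_L}$ is birational over $\CC$. Let $E$ be a
non-zero effective $G$-stable divisor on the complex variety $X_P$, and let
$J_\CC$ be the ideal of functions vanishing on $E$. Then there are a
parabolic subgroup $P'$ with Richardson orbit $\CO_L$, a $P'$-dominant
weight $\lambda$, and an ideal $J_\Lambda$ of $R_\Lambda=\Lambda[X_{P'}]$
such that:
\begin{itemize}
\item[(i)] $R_\Lambda\otimes\CC=\CC[X_P]$ and $J_\Lambda\otimes\CC=J_\CC$;
\item[(ii)] $R_\Lambda/J_\Lambda$ is flat over $\Lambda$;
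\item[(iii)] $R_\Lambda\otimes K=K[X_{P'}]$ and
$J_\Lambda\otimes K\cong H^0(P',\lambda)$ for $K=k,\CC$.
\end{itemize}
\end{lem}

\begin{proof}
We work over $\CC$ first. Adding the fixed part of the linear system
$|-E|$ to $E$ does not change $J_\CC$, so we may assume that $-E$ is
movable. By \cite{BCHM}, a sequence of flops over $Y_P$ makes $-E$ nef.
The resulting variety is smooth by \cite{Na}. It is thus a symplectic
resolution of $Y_P$, and so it has the form $X_{P'}$ by \cite{Fu}. The
transform of $\CO(-E)$ is $\CL(\lambda)$ for a $P'$-dominant $\lambda$, and
flops do not change sections. Hence $J_\CC=s\,H^0(P',\lambda)$ for an
invariant section $s$ of $\CL(-\lambda)$.

As $X_{P'}$ has a dense orbit, $s$ is unique up to a scalar. So we may take
$s$ to be defined over $\Lambda$ and non-zero modulo $p$. Put
$J_\Lambda=s\,H^0(X_{P',\Lambda},\CL(\lambda))$. By Theorem \ref{thm:van},
the sections of $\CO$ and of $\CL(\lambda)$ commute with base change. This
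gives (i) and (iii). Multiplication by $s$ remains injective modulo $p$,
which gives (ii).
\end{proof}

\subsection{Degenerations of Codimension Two}

\begin{thm}\label{thm:transfer}
Let $L$ be full and let $\CO$ be an orbit of codimension $2$ in
$\ol{\CO_L}$.
\begin{itemize}
\item[(i)] The orbit $\CO$ reduces well.
\item[(ii)] For $K=k,\CC$, the ring $K[\ol\CO]$ has depth at least $c/2$
along every orbit of codimension $c$ in $\ol\CO$. In particular, $\ol\CO$
is normal if it is normal in codimension $2$.
\item[(iii)] The closure $\ol\CO$ is normal over $k$ if and only if it is
normal over $\CC$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:easy}, $\ol{\CO_L}$ is normal over $\CC$. It is singular
along $\CO$, as is every complex orbit closure along its boundary, see
\cite[\S 1.1]{FJLS1}. So $X_P$ contains a prime divisor $E$ mapping onto
$\ol\CO$, and the functions vanishing on $E$ form the ideal of $\ol\CO$.
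Apply Lemma \ref{lem:model}. The rings $k[X_{P'}]$, $\CC[\ol{\CO_L}]$ and
$k[\ol{\CO_L}]$ have the same Hilbert series. Hence
$\Lambda[\g]\to R_\Lambda$ is surjective, and
$R_\Lambda/J_\Lambda=A_\Lambda(\CO)$. By Lemma \ref{lem:depth}, both fibres
of this ring have depth at least $c/2$ along an orbit of codimension $c$
in $\ol\CO$. In particular they have no embedded primes. This proves (i)
and (ii).

One implication in (iii) is Lemma \ref{lem:easy}. Suppose that $\ol\CO$ is
normal over $\CC$. By (i), $A_\Lambda(\CO)$ is saturated in
$\Lambda[Z_\CO]$, so the two rings coincide. Consequently
$k[Z_\CO]/k[\ol\CO]$ is the kernel of multiplication by $p$ on
$H^1(Z_{\CO,\Lambda},\CO)$, with scalars extended to $k$.

Localize at an orbit of codimension $2$ in $\ol\CO$. Then $Z_\CO$ becomes a
resolution of a normal two-dimensional scheme whose canonical sheaf is
generated by the Kirillov volume form. As in \cite{Pa}, this form is
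regular on $Z_\CO$: the Kirillov form pulls back to
$\pm d\langle x,g^{-1}dg\rangle$ on $G\times\g_{\geqslant2}$. A normal
surface singularity whose canonical forms extend to a resolution is
rational. So $H^1(Z_{\CO,k},\CO)$ vanishes along the given orbit, and by
Nakayama's lemma so does $H^1(Z_{\CO,\Lambda},\CO)$. Thus $\ol\CO$ is normal
in codimension $2$ over $k$, and (ii) completes the proof.
\end{proof}

\subsection{Crossing Walls}\label{sub:wall}
From here until the end of Subsection \ref{sub:a7}, $G$ is of type $E_7$ or
$E_8$. The parabolic subgroups with Levi subgroup $L$ correspond to the
chambers cut out by the roots in the real span of the characters of $L$.
The walls correspond to the Levi subgroups $M\supset L$ whose semisimple
rank exceeds that of $L$ by one.

Consider the simple factor of $M$ which is not contained in $L$. The wall
has \emph{type $(a,b)$} if this factor is $A_{a+b-1}$ and meets $L$ in
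$A_{a-1}+A_{b-1}$. It is a \emph{spinor wall} if the factor is $D_5$ and
meets $L$ in $A_4$. We define the \emph{width} of the wall to be $|a-b|+1$
in the first case and $3$ in the second. For such a wall and a character
$\lambda$ of $L$, the number $|(\lambda,\gamma)|$ is the same for all roots
$\gamma$ of $M$ outside $L$.

\begin{lem}\label{lem:wall}
Let $P$ and $P'$ be adjacent along a wall of type $(a,b)$ or a spinor wall.
If $|(\lambda,\gamma)|$ is at most the width, then
$H^i(P,\lambda)\cong H^i(P',\lambda)$ for all $i$.
\end{lem}

\begin{proof}
Let $Q\supset P,P'$ be the parabolic subgroup with Levi subgroup $M$. Then
$X_P=G\ast_Q(X_{P\cap M}\times_\mm\qq)$, and likewise for $P'$. So it
suffices to show that $\CL(\lambda)$ has no higher cohomology on
$X_{P\cap M}$ and $X_{P'\cap M}$, and that the two spaces of sections are
isomorphic $M$-equivariant $k[\mm]$-modules. We may assume that
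$(\lambda,\gamma)=-j\leqslant0$ for the roots $\gamma\in\Phi(P)$ of $M$.

For type $(a,b)$ we may assume $a\leqslant b$. By the Cauchy filtration,
$k[\nn_{P\cap M}]\otimes\lambda$ is filtered by induced $L$-modules with
highest weights
\[
(\mu_1-j,\dots,\mu_a-j,\,0^{b-a},\,-\mu_a,\dots,-\mu_1),
\]
where $\mu$ is a partition with at most $a$ parts. The dominant weights
contribute no higher cohomology, by Kempf's theorem. Any other weight has
product $-t<0$ with the $a$th simple root. The bound on $j$ ensures that
its product with the next $t-1$ simple roots is zero. Since
$\CO_{\PP^t}(-t)$ has no cohomology, such a weight contributes nothing.

For a spinor wall the highest weights are
\[
(m_1,m_1,m_2,m_2,0)-\tfrac j2(1,1,1,1,1),\qquad m_1\geqslant m_2\geqslant0,
\]
by \cite{Bo}. Their products with $\epsilon_4+\epsilon_5$,
$\epsilon_3-\epsilon_4$ and $\epsilon_4-\epsilon_5$ are $m_2-j$, $0$ and
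$m_2$. As $j\leqslant3$, the same argument applies. For $P'$ all the
weights are dominant. So in every case the higher cohomology vanishes.

If $a\ne b$, or if the wall is a spinor wall, then both varieties contain
the same orbit $M\cdot x$, with a complement of codimension at least $2$.
Take $x\in\nn_{P\cap M}$ to be a sum of root vectors for a maximal set of
pairwise orthogonal roots, and let $w$ be the product of the reflections in
these roots. Then $w$ moves $x$ into $\nn_{P'\cap M}$, and it centralizes a
maximal torus of the connected group $C_M(x)$. Hence the two line bundles
agree on $M\cdot x$, and they have the same sections.

If $a=b$, then $P'\cap M$ is conjugate to $P\cap M$, and we may assume
$j=1$. Under this conjugation the second line bundle becomes
$\CL(\lambda)(-D)$, where $D$ is the divisor defined by the determinant on
$\nn_{P\cap M}$. Now $D$ is covered by complete curves on which
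$\CL(\lambda)$ has negative degree. So every section of $\CL(\lambda)$
vanishes on $D$, and again the sections agree.
\end{proof}

\begin{rem}
Over $\CC$, isomorphisms of this kind are due to Sommers \cite{So1},
\cite{So2}. Those of type $A$ are used in characteristic $p$ in \cite{Ch}.
\end{rem}

\section{The Normal Orbit Closures}\label{s:class}

The orbits we are going to treat are listed in Table \ref{t:1}. For $E_7$
and $E_8$ we give in square brackets a Levi subgroup $L$ for which the
orbit is $\CO_L$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|p{13cm}|}
\hline
Type of $G$ & Orbits\\
\hline
$G_2$ & $G_2$, $G_2(a_1)$\\
$F_4$ & $F_4$, $F_4(a_1)$, $F_4(a_2)$, $B_3$, $F_4(a_3)$\\
$E_6$ & $E_6$, $E_6(a_1)$, $D_5$, $E_6(a_3)$, $D_5(a_1)$, $A_4+A_1$\\
\hline
$E_7$ & $E_7\,[T]$, $E_7(a_1)\,[A_1]$, $E_7(a_2)\,[2A_1]$,
$E_7(a_3)\,[(3A_1)']$, $E_6\,[(3A_1)'']$, $E_6(a_1)\,[4A_1]$,
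$E_7(a_4)\,[A_2+2A_1]$, $A_6\,[A_2+3A_1]$, $E_7(a_5)\,[2A_2+A_1]$,
$E_6(a_3)\,[A_3+2A_1]$, $D_5(a_1)+A_1\,[A_3+A_2]$,
$A_4+A_2\,[A_3+A_2+A_1]$\\
\hline
$E_8$ & $E_8\,[T]$, $E_8(a_1)\,[A_1]$, $E_8(a_2)\,[2A_1]$,
$E_8(a_3)\,[3A_1]$, $E_8(a_4)\,[4A_1]$, $E_8(b_4)\,[A_2+2A_1]$,
$E_8(a_5)\,[A_2+3A_1]$, $E_8(b_5)\,[2A_2+A_1]$, $E_8(a_6)\,[2A_2+2A_1]$,
$E_8(b_6)\,[A_3+A_2+A_1]$, $E_6(a_1)+A_1\,[A_4+A_1]$,
$D_7(a_2)\,[A_4+2A_1]$, $D_5+A_2\,[A_4+A_2]$, $A_6+A_1\,[A_4+A_2+A_1]$,
$E_8(a_7)\,[A_4+A_3]$\\
\hline
\end{tabular}
\medskip
\caption{Orbits with normal closure in good characteristic.}\label{t:1}
\end{table}

\subsection{Adding a Simple Factor to a Levi Subgroup}
Let $P\subset P'$ have Levi subgroups $L\subset L'$, where the root system
of $L'$ is the orthogonal sum of that of $L$ and a system $\Delta$. Put
$\Delta^+=\Delta\cap\Phi(P)$. The subvariety $G\ast_P\nn_{P'}$ of $X_P$ has
a Koszul resolution. Its $s$th term is filtered by the $\CL(\sigma)$, where
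$\sigma$ runs over the sums of $s$ distinct elements of $\Delta^+$. Hence
$R_P\to R_{P'}$ is surjective provided that
\begin{equation}\label{eq:koszul}
H^s(P,\sigma)=0\quad\text{for all $s\geqslant1$ and all such $\sigma$.}
\end{equation}

\begin{prop}\label{prop:A1}
Suppose that every simple factor of $L$ has type $A_1$, $A_2$ or $A_4$, and
that $\Delta$ has type $A_1$. Then $R_P\to R_{P'}$ is surjective.
\end{prop}

\begin{proof}
Let $\Delta^+=\{\beta\}$. Consider a wall $M$ which strictly separates the
chamber of $P$ from $\beta$. Then $\beta$ is not a root of $M$, so its
product with each root of $M$ is $0$ or $\pm1$. It follows that
$\nn_{P\cap M}$ is abelian and that $|(\beta,\gamma)|=1$. In view of the
factors of $L$, the wall has type $(a,b)$ or is a spinor wall. By
Lemma \ref{lem:wall} we may cross all these walls, and then $\beta$ is
dominant. So $H^1(P,\beta)=0$ by Theorem \ref{thm:van}.
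\end{proof}

\begin{prop}\label{prop:family}
The map $R_P\to R_{P'}$ is surjective in the following cases:
\begin{itemize}
\item[(i)] $L=A_2+A_1$ and $\Delta=A_2$;
\item[(ii)] $G=E_8$, $L=A_4$, and $\Delta$ is spanned by some of the simple
roots of a factor $A_3$ of a standard Levi subgroup $A_4+A_3$, the
subgroups $P$ and $P'$ being standard.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Psi$ be the system of roots orthogonal to $L$, with positive roots
$\Psi\cap\Phi(P)$. In (i) it has type $A_5$ in $E_8$ and type $A_3$ in
$E_7$. In (ii) it has type $A_4$. Let $\Pi$ be the set of points of
$\ZZ\Psi$ in the convex hull of the $W(\Psi)$-orbit of $(2,0,\dots,0,-2)$
in (i), and of $(3,1,0,-1,-3)$ in (ii). Every $\sigma$ in
\eqref{eq:koszul} lies in $\Pi$.

We first examine the walls which do not come from $\Psi$. Under
$A_2+A_1+A_5$, the remaining roots of $E_8$ form the modules $(3,2,6)$,
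$(3,1,15)$, $(1,2,20)$ and their duals. They give walls of types $(2,3)$,
$(1,3)$ and $(1,2)$. These have width at least $2$, and
$|(\lambda,\gamma)|\leqslant2$ for $\lambda\in\Pi$. The walls in $E_7$ are
among those in $E_8$. Under $A_4+A_4$ the remaining roots form $(10,5)$,
$(5,10)$ and their duals. The former give spinor walls, with
$|(\lambda,\gamma)|\leqslant3$. The latter give walls of type $(1,5)$, with
$|(\lambda,\gamma)|\leqslant4$. Thus, by Lemma \ref{lem:wall}, for
$\lambda\in\Pi$ the group $H^i(\lambda)=H^i(P,\lambda)$ does not change
when $P$ moves within the positive chamber of $\Psi$.

For $\lambda\in\Pi$ set
\[
h(\lambda)=\tfrac12\bigl(|\lambda|^2-\min|\mu|^2\bigr)\geqslant0,
\]
where $\mu$ runs over the $\Psi$-dominant weights with
$\mu\geqslant\lambda$. We claim that $H^i(\lambda)=0$ for $i>h(\lambda)$.
We use descending induction on the dominance order in $\Pi$.

If $\lambda$ is $\Psi$-dominant, choose $P$ so that $\lambda$ is
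$P$-dominant and apply Theorem \ref{thm:van}. Otherwise
$(\lambda,\alpha)=-m<0$ for a simple root $\alpha$ of $\Psi$, and we choose
$P$ with $\alpha$ as a wall. For every weight $\nu$ there is an exact
sequence
\[
0\to\CL(\nu+\alpha)\to\CL(\nu)\to\CL(\nu)|_Z\to0,
\]
where the divisor $Z$ is a $\PP^1$-bundle. If $m=1$, then
$\CL(\lambda)|_Z$ has no cohomology. So $H^i(\lambda)=H^i(\lambda+\alpha)$,
and $h(\lambda+\alpha)\leqslant h(\lambda)$. Let $m\geqslant2$. As
$m-2\leqslant4<p$, we have
\[
H^i(Z,\CL(\lambda))\cong H^{i-1}(Z,\CL(s_\alpha\lambda-\alpha)).
\]
So $H^i(\lambda)$ vanishes if $H^i(\lambda+\alpha)$, $H^i(s_\alpha\lambda)$
and $H^{i-1}(s_\alpha\lambda-\alpha)$ do. These three weights lie in $\Pi$
and exceed $\lambda$. Their squared lengths are at most $|\lambda|^2$, and
that of the last is at most $|\lambda|^2-2$. The claim follows.

It remains to check that $h(\sigma)\leqslant s-1$. Write $\sigma$ as a sum
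of $s$ distinct roots $\epsilon_i-\epsilon_j$ with $i<j\leqslant4$, and put
$e=|\sigma|^2-2s$. We must show that $|\mu|^2>e$ for every dominant
$\mu\geqslant\sigma$. Here $e/2$ is the number of pairs of summands which
share their first or their second index, minus the number of pairs whose
sum is a root. Let $c_r$ be the number of summands with $i\leqslant r<j$,
and let $c=\max c_r$. Then $\mu_1+\dots+\mu_r\geqslant c_r$. Inspection of
the subsets gives the following bounds. In (i) only the first two columns
occur.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & c=1 & c=2,\ \sigma\ne\sigma_0 & \sigma=\sigma_0 & c=3,\ c_1<3
 & c=c_1=3 & c=4\\
\hline
e\leqslant & 0 & 2 & 4 & 6 & 10 & 10\\
|\mu|^2\geqslant & 2 & 4 & 6 & 8 & 12 & 14\\
\hline
\end{array}
\]
Here $\sigma_0=(\epsilon_1-\epsilon_2)+(\epsilon_1-\epsilon_4)
+(\epsilon_3-\epsilon_4)$. This proves \eqref{eq:koszul}.
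\end{proof}

\subsection{Double Covers}
When $\pi$ has degree $2$, we write $\iota$ for the covering involution of
$Y_P$. If moreover $|A(e)|=2$, then $Y_P$ is determined by the orbit.

\begin{lem}\label{lem:cover}
Let $(G,L,\CO')$ be one of
\[
(E_7,\,A_2+A_1,\,E_7(a_4)),\quad (E_8,\,A_2+A_1,\,E_8(b_4)),\quad
(E_8,\,A_4+2A_1,\,D_5+A_2).
\]
Then $\pi$ has degree $2$, and $Y_P$ has exactly one point above each point
of $\CO'$.
\end{lem}

\begin{proof}
The orbit $\CO_L$ is $E_6(a_1)$, $E_8(a_4)$ or $D_7(a_2)$, and in each case
$|A(e)|=2$. Embed $L$ in a Levi subgroup $M$ of type $D_4+A_1$ in the first
two cases and $D_7$ in the third. Put $n=2$ or $n=4$ accordingly. We may
choose $P\subset Q$, where $Q$ has Levi subgroup $M$, so that $P\cap M$ is
the stabilizer of an isotropic subspace $F$ of dimension $n+1$ in the
orthogonal space of dimension $3n+2$.

The Richardson orbit of $P\cap M$ has partition $[3^n,1^2]$. A point of the
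fibre over $x$ is a subspace $F\subseteq\ker x$. For $x$ of type
$[3^n,1^2]$, the space $\ker x$ has dimension $n+2$ and its radical has
dimension $n$. So there are two such $F$, and the centralizer of $x$
interchanges them. For $x$ of type $[3^{n-1},2^2,1]$ the radical has
dimension $n+1$, and $F$ is unique.

Now $\pi$ factors through $G\ast_Q(Y_{P\cap M}\times_\mm\qq)$. Hence its
degree is at least $2$, and so equal to $2$. The involution $\iota$ is
induced by that of $Y_{P\cap M}$. It therefore has fixed points above the
orbit induced from $[3^{n-1},2^2,1]$. That orbit has codimension $2$ in
$\ol{\CO_L}$, and $\CO'$ is the only such orbit. Finally, the fibres of
$Y_P\to\ol{\CO_L}$ are the orbits of $\iota$.
\end{proof}

\subsection{The Orbits down to $E_7(a_5)$ and $E_8(a_6)$}

\begin{prop}\label{prop:top}
The Levi subgroups $rA_1$ $(r\leqslant4)$, $A_2+2A_1$, $A_2+3A_1$ and
$2A_2+A_1$ are full in $E_7$ and in $E_8$. The Levi subgroup $2A_2+2A_1$ is
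full in $E_8$.
\end{prop}

\begin{proof}
The case $rA_1$ follows from Proposition \ref{prop:A1}; it is also
contained in \cite{Th}. Let $P\subset P'$ have Levi subgroups $A_2+A_1$ and
$A_2+2A_1$. The first has the same Richardson orbit $\CO$ as $4A_1$. So
$\ol\CO$ is normal and $k[\ol\CO]=R_P^{\,\iota}$. By
Proposition \ref{prop:A1}, $Y_{P'}$ is a closed subvariety of $Y_P$. By
Lemma \ref{lem:cover}, $\iota$ fixes it pointwise. Hence
$R_P^{\,\iota}\to R_{P'}$ is surjective, and $A_2+2A_1$ is full.

The surjection in Proposition \ref{prop:family}(i) factors through the ring
of $A_2+2A_1$. So $2A_2+A_1$ is full. The other two cases follow from
Proposition \ref{prop:A1}.
\end{proof}

\subsection{The Orbit $E_8(b_6)$}
Now let $G=E_8$. We pass through the non-normal closure of $D_7(a_1)$. We
need the following transverse slices over $\CC$, determined by Fu, Juteau,
Levy and Sommers \cite{FJLS1}, \cite{FJLS2}.

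The orbits of codimension $2$ in $\ol{D_7(a_1)}$ are $E_7(a_3)$ and
$E_8(b_6)$. The first slice is a singularity of type $A_1$. The second is
smoothly equivalent to
\[
\mu=\Spec\CC[(st)^2,(st)^3,s^4,t^4,s^5t,st^5].
\]
The normalization of $\mu$ is the $A_3$-singularity
$\Spec\CC[st,s^4,t^4]$. Note that the maximal ideal of $\mu$ consists of
all functions on the normalization of order at least $4$ in $s,t$. These
are the functions vanishing at least twice along the middle curve of the
minimal resolution.

The orbits of codimension $2$ in $\ol{E_8(b_6)}$ are $A_7$ and
$E_6(a_1)+A_1$. The first slice is a singularity of type $A_1$. The second
is irreducible with normalization of type $A_2$. It is in fact normal.
Indeed, the orbit $E_6(a_1)+A_2$ of the subalgebra $E_6+A_2$ lies in
$E_8(b_6)$. So the slice contains the subregular slice of the nilpotent
cone of $\mathfrak{sl}_3$ as a closed subvariety, and hence equals it.

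\begin{prop}\label{prop:b6}
The Levi subgroup $A_3+A_2+A_1$ is full in $E_8$.
\end{prop}

\begin{proof}
We begin over $\CC$. Let $A=\CC[\ol{D_7(a_1)}]$, let $R$ be its
normalization, and let $J\subset A$ be the ideal of $\ol{E_8(b_6)}$. The
orbit $D_7(a_1)$ is even, so $R=\CC[X_P]$ for a suitable $P$. It has
codimension $2$ in $\ol{E_8(a_6)}$, so Theorem \ref{thm:transfer} applies
to it. As $R$ is Cohen--Macaulay, $R/A$ has depth at least $c/2-1$ along an
orbit of codimension $c$ in $\ol{D_7(a_1)}$. Its associated primes
therefore have $c=2$, and the only one is $E_8(b_6)$.

Membership of $A$ can thus be tested along $E_8(b_6)$. By the description
of $\mu$, the ideal $J$ consists of all $f\in R$ which vanish on $2E$. Here
$E\subset X_P$ is the prime divisor corresponding to the middle curve. So
Lemma \ref{lem:model} applies to $J$. By Lemma \ref{lem:depth}, the module
$R/J$ also has depth at least $c/2-1$. The exact sequence
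\[
0\to A/J\to R/J\to R/A\to0
\]
gives the same bound for $A/J=\CC[\ol{E_8(b_6)}]$. This is at least $2$
along orbits of codimension at least $4$ in $\ol{E_8(b_6)}$. The slices in
codimension $2$ are normal, so $\ol{E_8(b_6)}$ is normal over $\CC$.

Now take $R_\Lambda$ and $J_\Lambda$ from Lemma \ref{lem:model}, and put
$A_\Lambda=A_\Lambda(D_7(a_1))$. Since $D_7(a_1)$ reduces well, $A_\Lambda$
is saturated in $R_\Lambda$. So is $J_\Lambda$. Hence
$J_\Lambda\subseteq A_\Lambda$ and
$A_\Lambda/J_\Lambda=A_\Lambda(E_8(b_6))$. As $R_\Lambda/A_\Lambda$ is
flat, we obtain an embedding
\[
A_\Lambda(E_8(b_6))\otimes k\hookrightarrow(R_\Lambda/J_\Lambda)\otimes k .
\]
By Lemma \ref{lem:depth}, the right hand side has no associated prime with
$c\geqslant4$. So $E_8(b_6)$ reduces well. The Hilbert series of its
closure over $k$ is then the same as over $\CC$. The orbit is even, with
Levi subgroup $A_3+A_2+A_1$, and Remark \ref{rem:degree} completes the
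proof.
\end{proof}

\subsection{The Orbit $E_6(a_1)+A_1$}

\begin{prop}\label{prop:E6a1}
The closure of $E_6(a_1)+A_1$ in $E_8$ is normal.
\end{prop}

\begin{proof}
We use Bourbaki's numbering. Let $P$ be the standard parabolic subgroup
obtained by omitting $\alpha_4$ and $\alpha_8$. Its Levi subgroup is
$A_3+A_2+A_1$. Let $Q\supset P$ have Levi subgroup $M=E_7$.

The first graded piece of $\nn_{P\cap M}$ is $k^2\otimes k^3\otimes k^4$.
The hyperdeterminant of this format is a semi-invariant of degree $12$. The
fourth fundamental weight $\varpi$ of $E_7$ has $(\varpi,\varpi)=12$, so
this semi-invariant has weight $\varpi$. It defines an $M$-stable divisor
$D_M\subset X_{P\cap M}$ with ideal sheaf $\CL(\varpi)$. The ideal sheaf of
any $M$-stable prime divisor is a positive power of $\CL(\varpi)$, so $D_M$
is prime.

By the bound on fibre dimensions, the image of $D_M$ has codimension $2$ in
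$\ol{\CO_{A_3+A_2+A_1}}\subset\mm$. It is therefore the closure of the
orbit $A_4+A_1$ of $E_7$, of dimension $104$. This closure contains no
orbit of dimension $102$. By Theorem \ref{thm:van},
$k[D_M]=R_{P\cap M}/H^0(P\cap M,\varpi)$. Lemma \ref{lem:depth} now shows
that $k[D_M]$ is normal.

Let $D=G\ast_Q(D_M\times_\mm\qq)\subset X_P$. Then $k[D]$ is the ring of
functions on the normal variety $G\ast_Q(\Spec k[D_M]\times_\mm\qq)$, so it
is a normal domain. The image of $D$ in $\g$ is the closure of the induced
orbit, which is $E_6(a_1)+A_1$. By Proposition \ref{prop:b6}, it suffices
to show that $R_P\to k[D]$ is surjective. This holds if $H^1(P,\lambda)=0$,
where $\lambda=\varpi=\omega_4-3\omega_8$.

Apart from the highest root, the positive roots outside $M$ have
coefficient $1$ at $\alpha_8$ and a coefficient $r\in\{0,\dots,6\}$ at
$\alpha_4$. Their product with $\lambda$ is $r-3$. So three walls separate
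$P$ from $\lambda$, namely those with $r=0,1,2$. They have types $(1,4)$,
$(2,3)$ and $(3,4)$. Their widths are $4$, $2$ and $2$, while
$|(\lambda,\gamma)|$ is $3$, $2$ and $1$. Lemma \ref{lem:wall} and
Theorem \ref{thm:van} give the required vanishing.
\end{proof}

\subsection{The Orbits down to $E_8(a_7)$}\label{sub:a7}

\begin{prop}\label{prop:a7}
The closure of $D_7(a_2)$ is normal. The Levi subgroups $A_4+A_2$,
$A_4+A_2+A_1$ and $A_4+A_3$ are full in $E_8$.
\end{prop}

\begin{proof}
For $I\subseteq\{6,7,8\}$ let $P_I$ be the standard parabolic subgroup
given by the simple roots with indices in $\{1,2,3,4\}\cup I$. Write $R_I$
and $Y_I$ for $R_{P_I}$ and $Y_{P_I}$. By
Proposition \ref{prop:family}(ii), all the maps $R_\varnothing\to R_I$ are
surjective. Hence $R_I\to R_{I'}$ is surjective whenever $I\subseteq I'$.

The variety $Y_{6}$ lies over $\ol{E_6(a_1)+A_1}$, which is normal by
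Proposition \ref{prop:E6a1}. The degree is at most $|A(e)|=2$. The closed
subvariety $Y_{68}\subset Y_6$ has degree $2$ over $\ol{D_7(a_2)}$, by
Lemma \ref{lem:cover}. It follows that $Y_6$ has degree $2$, and that
$Y_{68}$ is stable under $\iota$. Taking invariants, we get a surjection
\[
k[\ol{E_6(a_1)+A_1}]=R_6^{\,\iota}\to R_{68}^{\,\iota}.
\]
The target is normal, so $\ol{D_7(a_2)}$ is normal.

A fibre of $Y_6$ over a point of $D_5+A_2$ is an orbit of $\iota$ which
meets $Y_{68}$. By Lemma \ref{lem:cover} it is a single point. So $\iota$
fixes $Y_{67}$ pointwise, and $R_6^{\,\iota}\to R_{67}$ is surjective. Thus
$A_4+A_2$ is full. Since $R_{67}\to R_{678}$ is surjective, $A_4+A_3$ is
full. Finally, $A_4+A_2+A_1$ is full by Proposition \ref{prop:A1}.
\end{proof}

\subsection{The Remaining Entries of Table \ref{t:1}}

\begin{prop}\label{prop:rest}
The orbits listed in Table \ref{t:1} for $G_2$, $F_4$ and $E_6$, and the
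last three listed for $E_7$, are Richardson orbits of full Levi subgroups.
\end{prop}

\begin{proof}
For $G_2$, $F_4$ and $E_6$, each orbit after the first has codimension $2$
in the closure of its predecessor. Each is even, or is a Richardson orbit
with $A(e)=1$. Each has normal closure over $\CC$, by \cite{Kr}, \cite{Br2}
and \cite{So1}. So Theorem \ref{thm:transfer}(iii) applies inductively.

In $E_7$ the even orbits $E_7(a_5)$, $E_6(a_3)$, $D_5(a_1)+A_1$ and
$A_4+A_2$ form a chain with steps of codimension $2$. The first is covered
by Proposition \ref{prop:top}. By \cite{FJLS1}, all two-dimensional slices
of the other three over $\CC$ are simple surface singularities. So parts
(ii) and (iii) of Theorem \ref{thm:transfer} apply inductively.
\end{proof}

\subsection{The Main Theorem}
Let $d(G)$ be the dimension of the smallest distinguished orbit. It is
$10$, $40$, $66$, $112$ and $208$ for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$,
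respectively.

\begin{thm}\label{thm:main}
Let $G$ be simple of exceptional type and let $p$ be good for $G$.
\begin{itemize}
\item[(i)] Every orbit in Table \ref{t:1} has normal closure, both over $k$
and over $\CC$.
\item[(ii)] Let $\CO$ be a nilpotent orbit which is distinguished or has
$\dim\CO>d(G)$. Then $\ol\CO$ is normal over $k$ if and only if it is
normal over $\CC$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{prop:top}, \ref{prop:b6},
\ref{prop:E6a1}, \ref{prop:a7} and \ref{prop:rest}, together with
Lemma \ref{lem:easy}.

For (ii) we consider the orbits in the given range which are not in
Table \ref{t:1}. Each orbit in Table \ref{t:2} has codimension $2$ in the
closure of the Richardson orbit of a full Levi subgroup. So
Theorem \ref{thm:transfer}(iii) applies to it.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|p{12cm}|}
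\hline
Type of $G$ & Degenerations\\
\hline
$F_4$ & $C_3<F_4(a_2)$\\
$E_7$ & $D_6<E_7(a_3)$, \ $D_6(a_1)<E_7(a_4)$, \ $D_5+A_1<E_7(a_4)$\\
$E_8$ & $E_7<E_8(a_3)$, \ $E_7(a_1)<E_8(b_4)$, \ $D_7<E_8(a_5)$, \
$E_7(a_2)<E_8(b_5)$, \ $D_7(a_1)<E_8(a_6)$, \ $A_7<E_8(b_6)$, \
$E_7(a_4)<D_5+A_2$, \ $A_6<A_6+A_1$\\
\hline
\end{tabular}
\medskip
\caption{Orbits covered by the transfer theorem.}\label{t:2}
\end{table}

This leaves the six orbits
\[
E_6+A_1,\quad E_7(a_3),\quad D_6,\quad E_6,\quad E_6(a_1),\quad D_6(a_1)
\]
in $E_8$. Their closures are not normal over $\CC$, by Richardson's
criterion \cite{Ri}; see also \cite{Br3}. Indeed, normality would force
the space $\g^{C_G(e)}$ to be spanned by the gradients at $e$ of the basic
invariants. But in each case its dimension, given in \cite{LT}, exceeds the
number of exponents $m$ of $E_8$ with $2m\leqslant\htt(e)$, where $\htt(e)$
is the height of $e$ as in \cite{FR}. By Lemma \ref{lem:easy}, these
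closures are not normal over $k$ either.
\end{proof}

\begin{rem}
The closures in Table \ref{t:1} are strongly $F$-regular, and hence
Cohen--Macaulay. For their coordinate rings are of the form $R_P$ or
$R_P^{\,\iota}$, and Theorem \ref{thm:van} applies. By
Lemma \ref{lem:easy}, they have the same Hilbert series as over $\CC$.
\end{rem}

\section{Applications and Complements}\label{s:appl}

\subsection{Distinguished Orbits}\label{sub:dist}
In this subsection $G$ may be of any type.

\begin{thm}\label{thm:dist}
Let $G$ be simple and let $p$ be very good for $G$. Then the closure of
every distinguished nilpotent orbit is normal.
\end{thm}

\begin{proof}
All $26$ distinguished orbits of the exceptional groups occur in
Table \ref{t:1}. In type $A$ only the regular orbit is distinguished.

In the other classical types, the partition of a distinguished orbit has
distinct parts. This property survives the removal of rows and columns. So
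such an orbit has no minimal degeneration of type $d$ or $e$ in the sense
of \cite{KP}, as these types require two equal parts. Its closure is
therefore normal, by the main theorem of \cite{XS}.
\end{proof}

\subsection{The Restricted Nullcone}
The \emph{restricted nullcone} is the reduced variety
$\{x\in\g\mid x^{[p]}=0\}$. It is the support variety of the first
Frobenius kernel of $G$.

\begin{thm}\label{thm:null}
If $G$ is of exceptional type and $p$ is good for $G$, then the restricted
nullcone of $\g$ is normal and Cohen--Macaulay.
\end{thm}

\begin{proof}
If $p$ is at least the Coxeter number, this variety is the nilpotent cone.
Otherwise it is the closure of the following orbit, by \cite{CLNP}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|cccccccc|}
\hline
p&5&7&11&13&17&19&23&29\\
\hline
G_2&G_2(a_1)&&&&&&&\\
F_4&F_4(a_3)&F_4(a_2)&F_4(a_1)&&&&&\\
E_6&A_4+A_1&E_6(a_3)&E_6(a_1)&&&&&\\
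E_7&A_4+A_2&A_6&E_7(a_3)&E_7(a_2)&E_7(a_1)&&&\\
E_8&&A_6+A_1&E_8(a_6)&E_8(a_5)&E_8(a_4)&E_8(a_3)&E_8(a_2)&E_8(a_1)\\
\hline
\end{array}
\]
All these orbits occur in Table \ref{t:1}.
\end{proof}

\begin{rem}
In their work on the cohomology of small quantum groups at an $l$th root of
unity, Bendel, Nakano, Parshall and Pillen \cite{BNPP} need the normality
of certain complex orbit closures. They leave open two cases in $E_8$:
$A_6+A_1$ for $l=7$ and $E_8(b_6)$ for $l=9$. Both are covered by
Theorem \ref{thm:main}(i).
\end{rem}

\subsection{The Smaller Orbits}\label{sub:rest}
We have not determined the normal closures among all orbits of dimension at
most $d(G)$ in types $F_4$, $E_7$ and $E_8$. Nor have we decided normality
over $\CC$ for every orbit in Table \ref{t:2}; for those orbits we have
shown that the answer does not depend on $p$.

Theorem \ref{thm:transfer} is valid for orbits of any dimension, but it
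requires a full Levi subgroup and a step of codimension $2$. Lower down in
the closure order one meets rigid orbits and minimal degenerations of
larger codimension. There the ideal of the smaller orbit is not given by a
divisor on a cotangent bundle, and Lemma \ref{lem:model} does not apply.

\end{document}
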